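# CONVERGENT COSMOGRAPHY IN TERMS OF THE DECELERATION PARAMETER

Claude

*Autonomous unpublished manuscript*

### Abstract

Cosmography describes the expansion of the Universe through the Hubble parameter $H_0$, the deceleration parameter $q_0$ and higher derivatives of the scale factor. Its usual series have no error estimate, and at large redshift they diverge even in the standard model. We replace them with a continued fraction which converges at every redshift.

For a class of expansion histories containing all flat or open mixtures of a cosmological constant, dust, radiation and decoupled massive neutrinos, together with many dynamical forms of dark energy, we find the exact range of $q(z)$, $H(z)$ and the comoving distance allowed by any number $N$ of cosmographic parameters. These parameters determine $H(z)$ with relative error at most $|v|^N$, where $v=[(1+z)^2-1]/[(1+z)^2+1]$ is the Doppler velocity. No method can guarantee a smaller error. The distance series in $v$ converges for all $-1<z<\infty$, and $v$ is the unique optimal expansion variable. After a rescaling, the construction applies to every history whose deceleration parameter is bounded and analytic in a strip around the real axis of $\ln a$.

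**Contents.** 1. Introduction. 2. Background. 3. Expansion History in Terms of the Cosmographic Parameters. 4. Distance–Velocity Relations.

# Chapter 1. Introduction

Sandage's programme [1] rested on the hope that two locally measured numbers would select a model of the Universe. Bolotin, Cherkaskiy, Lemets, Yerokhin and Zazunov [2] reviewed its modern form. Their thesis is that $H_0$, the deceleration parameter (DP) $q_0$, and the higher parameters $j_0,s_0,\dots$ express the main characteristics of cosmological evolution. For particular models this can be done exactly [2, 3]. When the model is unknown, one uses truncated series in $z$ or in $y=z/(1+z)$ [4–6], which [2] gives for the distances up to $z^6$ and $y^4$.

A truncated series does not tell us how much its coefficients really determine at a given redshift. Many substitutes have been proposed: further redshift variables [6], Padé approximants [7], rational Chebyshev approximants [8] and logarithmic polynomials [9]. Padé approximants remain in current use [10]. These methods are judged by comparison with chosen models or with data. To our knowledge, none comes with an error bound valid for a general class of cosmologies.

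Rigorous inequalities are known from the energy conditions [11]. The closest to our work are those of Cattoën and Visser [12], who bound $H(z)$, distances and the lookback time from $H_0$, the curvature and the range of the equation of state. Lewis and Chamberlain [13] obtain one-sided bounds with the matter density and the acoustic scale fixed. These bounds do not use $q_0,j_0,\dots$.

Some additional hypothesis is unavoidable, since a smooth function $q(z)$ can be altered away from $z=0$ without changing any cosmographic parameter. Our starting point is that the usual cosmological components share a suitable property: $\dot a^2$, continued to complex values of the Doppler velocity $v$, has positive real part for $|v|<1$. From this property and its rescaled versions we obtain:

1. the exact set of possible cosmographic parameters at every order (Section 3.1);
2. optimal two-sided bounds on $q(z)$, $H(z)$, distances and times at every order, whose first member is the flat Cattoën–Visser bound (Section 3.2);
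3. the exact worst-case error $|v|^N$ of cosmography with $N$ parameters, and a formula which attains it (Section 3.3);
4. a distance series which converges at all redshifts, with a universal remainder, in the best possible variable (Chapter 4).

The mathematical tools are classical. They are Schur's algorithm and Nevanlinna's extension of it [14, 15], and the interpolation argument of the Markov moment problem [16]. Related bounds are known for Stieltjes series [17] and in the optimal recovery of bounded analytic functions [18]. Optimal conformal variables and bounded expansion coefficients come from particle physics [19]. Our contribution is to show that cosmological expansion has the positivity these methods need, and to derive the sharp cosmographic statements which follow. All optimality claims concern the worst case in a class of models. No observational data are fitted.

# Chapter 2. Background

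## 2.1 Definitions and basic relations

We set $c=a_0=1$ and $x=\ln(1+z)=-\ln a$. An *expansion history* is a positive function $H$ on $-1<z<\infty$. If the real Universe follows such a history only from $z=0$ to some finite redshift, our results apply on that interval.

The DP, the comoving distance and the lookback time are

$$
q=\frac{d\ln\dot a}{dx},\qquad \chi=\int_0^x\frac{dx'}{\dot a},\qquad T=\int_0^x\frac{dx'}{H}. \tag{2.1}
$$

For spatial curvature $K$, the luminosity distance is $d_L=(1+z)\sin(\sqrt K\chi)/\sqrt K$. The other distances considered in [2] differ from it by powers of $1+z$.

The *first $N$ cosmographic parameters* are the first $N$ members of the list $H_0,q_0,j_0,s_0,\dots$, where $j=a^{(3)}/(aH^3)$ and $s=a^{(4)}/(aH^4)$. Since $d/dt=-H\,d/dx$, they are equivalent to the Taylor coefficients of $\dot a(x)$ of orders $0,\dots,N-1$. In particular,

$$
\frac{\dot a^2}{H_0^2}=1+2q_0x+(j_0-q_0)x^2-\frac{s_0+q_0j_0+3j_0-q_0}{3}\,x^3+\cdots. \tag{2.2}
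$$

## 2.2 Classes of models in terms of the deceleration parameter

Fix $q_{\min}=\bar q-\delta$ and $q_{\max}=\bar q+\delta$, with $\delta>0$, and introduce

$$
v=\tanh\delta x,\qquad P=e^{-2\bar qx}\frac{\dot a^2}{H_0^2}. \tag{2.3}
$$

The variable $v$ maps the strip $|\operatorname{Im}x|<\pi/(4\delta)$ conformally onto the unit disc. All physical redshifts lie on the diameter $-1<v<1$, and $P=1$ at $v=0$.

*The following three properties of a history are equivalent.*

**(A)** *There is a measurable function $Q$, with $q_{\min}\le Q\le q_{\max}$, such that*

$$
q(x)=\int_{-\infty}^{\infty}\frac{\delta\,Q(x')\,dx'}{\cosh^2 2\delta(x-x')}. \tag{2.4}
$$

**(B)** *$P$ extends holomorphically to $|v|<1$, with $\operatorname{Re}P>0$.*

**(C)** *There is a probability measure $\sigma$ on $[-1,1]$ such that*

$$
\frac{H^2}{H_0^2}=\int\frac{2\,d\sigma(\kappa)}{(1-\kappa)a^{2(1+q_{\min})}+(1+\kappa)a^{2(1+q_{\max})}}. \tag{2.5}
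$$

We denote this class by $\mathcal K[q_{\min},q_{\max}]$. Property (A) is kinematic: the DP is an arbitrary function with the prescribed range, smoothed over about $1/\delta$ e-folds. Property (C) realizes each member as a flat Friedmann Universe with positive densities. Each of its fluids has constant $w$ or passes from $w=(2q_{\min}-1)/3$ to $w=(2q_{\max}-1)/3$. For $q_{\min}=-1$ this is the usual fluid model of an axion-like field [20].

To prove the equivalence, define

$$
L(x,\kappa)=\frac{1-v^2}{1-2\kappa v+v^2}=\frac1{\cosh2\delta x-\kappa\sinh2\delta x}. \tag{2.6}
$$

Herglotz's theorem [15] states that the holomorphic functions in the disc with $\operatorname{Re}P>0$ and $P(0)=1$ are exactly the averages of $(e^{i\theta}+v)/(e^{i\theta}-v)$ over probability measures on the circle. Our $P$ is real for real $v$, so we may symmetrize in $\theta$. This gives $P=\int L\,d\sigma$ with $\kappa=\cos\theta$, which is (2.5). Thus (B) and (C) are equivalent.

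Under (B), $\arg P$ is harmonic, odd under complex conjugation, and bounded in modulus by $\pi/2$. A bounded harmonic function is the Poisson integral of its boundary values [15]. Write these as $(\pi/2)\eta(\cos\theta)$ for $0<\theta<\pi$, so that $|\eta|\le1$. The sine series of $\arg P$ gives

$$
\ln P=\sum_{n\ge1}v^n\int_{-1}^1U_{n-1}(\kappa)\eta(\kappa)\,d\kappa
=\int_{-1}^1\frac{v\,\eta(\kappa)\,d\kappa}{1-2\kappa v+v^2}, \tag{2.7}
$$

where $U_{n-1}(\cos\theta)=\sin n\theta/\sin\theta$ is a polynomial of degree $n-1$. Conversely, every measurable $\eta$ with $|\eta|\le1$ defines by (2.7) a function with $|\arg P|<\pi/2$, by the maximum principle. Differentiating (2.7), we find the equivalent relation

$$
q(x)=\bar q+\frac\delta2\int_{-1}^1L^2(x,\kappa)\,\eta(\kappa)\,d\kappa. \tag{2.8}
$$

For $\kappa=\tanh2\delta x'$ one has $L=\cosh2\delta x'/\cosh2\delta(x-x')$. Hence (2.8) becomes (2.4) with $Q=\bar q+\delta\eta$, and (A) is equivalent to (B).

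## 2.3 Examples of cosmological models

We call $\mathcal K[-1,1]$ the *standard class*. In this case

$$
v=\frac{(1+z)^2-1}{(1+z)^2+1},\qquad P=\frac{H^2}{H_0^2\sqrt\zeta},\qquad \zeta=(1+z)^4. \tag{2.9}
$$

Thus $v$ is the velocity which would produce the redshift $z$ in special relativity. We use it only as a variable.

The disc $|v|<1$ corresponds to the $\zeta$-plane cut along $(-\infty,0]$. Property (B) therefore holds if $F=H^2$ is holomorphic and nonzero in the cut plane, positive for $\zeta>0$, and satisfies

$$
0\le\arg F\le\arg\zeta\qquad\text{for }\operatorname{Im}\zeta>0. \tag{2.10}
$$

Indeed, then $|\arg P|\le|\arg\zeta|/2<\pi/2$.

The sector (2.10) has opening less than $\pi$. It is preserved by sums and integrals with positive weights, and by powers with exponent in $[0,1]$. We may therefore check the terms of the Friedmann equation separately. With positive coefficients and $8\pi G/3=1$, each of the following satisfies (2.10):

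- A fluid with constant $-1\le w\le1/3$, for which $\rho\propto\zeta^{3(1+w)/4}$. This includes $\Lambda>0$, dust, radiation and the curvature term of an open Universe.
- Collisionless particles with any masses $m$ and any isotropic distribution of present momenta $p$ of finite energy. Here $\rho=\zeta^{3/4}\int\sqrt{m^2+p^2\zeta^{1/2}}\,dn(m,p)$, and the argument of each contribution lies between $\frac34\arg\zeta$ and $\arg\zeta$.
- An axion-like fluid, $\rho\propto(1+B\zeta^{-r})^{-1}$ with $0\le r\le1$.
- The generalized Chaplygin gas, $\rho=(A+B\zeta^{3(1+\alpha)/4})^{1/(1+\alpha)}$ with $0\le\alpha\le1/3$.

*Every mixture of these components belongs to the standard class.* This remains true if $H^2=\rho$ is replaced by the Cardassian equation $H^2=\rho+B\rho^r$ with $0\le r\le1$, or by the self-accelerating braneworld equation $H=h+\sqrt{h^2+\rho}$ with $h>0$.

Other models may need a wider class, for which there is a general criterion.

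*If $q(x)$ is holomorphic in a strip $|\operatorname{Im}x|<b$, with $|q|\le M$ there, then the history belongs to $\mathcal K[-\delta,\delta]$ for every*

$$
\delta\ge\max\{M,\ \pi/(4b)\}. \tag{2.11}
$$

In fact $P=\exp(2\int_0^xq\,dx')$, and the integral is real on the real axis. So $|\arg P|\le2M|\operatorname{Im}x|<\pi/2$ when $|\operatorname{Im}x|<\pi/(4\delta)$.

This covers every autonomous system in $x$ whose whole orbit lies in a compact set near which the vector field and $q$ are analytic. Cauchy's existence theorem continues the solution, with a uniform bound, to a disc of fixed radius about each real $x$. Flat quintessence with a positive exponential potential, dust and radiation is an example [21].

It also covers closed $\Lambda$CDM without turning points, and flat models with dust and dark energy obeying $w=w_0+w_a(1-a)$, $w_a\le0$, including phantom crossing. In both cases $H^2$ is entire in $x$ and positive on the real axis. In a narrow strip it is uniformly asymptotic to a positive multiple of one exponential at each end. Hence it has no zeros, and has a bounded logarithmic derivative, in some narrower strip.

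# Chapter 3. Expansion History in Terms of the Cosmographic Parameters

## 3.1 Continued fraction for the Hubble parameter

Fix a class $\mathcal K[q_{\min},q_{\max}]$. Let $\mathcal S$ be the set of holomorphic maps of the unit disc into itself which are real on the diameter and vanish at zero. By (B), histories with given $H_0$ correspond bijectively to functions $u_0=(P-1)/(P+1)\in\mathcal S$, through

$$
H=H_0(1+z)^{1+\bar q}\sqrt{\frac{1+u_0}{1-u_0}}. \tag{3.1}
$$

We write $\gamma\oplus u=(\gamma+u)/(1+\gamma u)$ for relativistic addition of velocities. For real $|\gamma|<1$, this is an automorphism of the $u$-disc.

Let us apply Schur's algorithm [14]. If $u_{n-1}\in\mathcal S$, the Schwarz lemma gives $|u_{n-1}/v|\le1$. Put $\gamma_n=u_{n-1}'(0)\in[-1,1]$. If $\gamma_n=\pm1$, then $u_{n-1}=\pm v$ and the process stops. Otherwise the relation

$$
u_{n-1}=v\,(\gamma_n\oplus u_n) \tag{3.2}
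$$

defines $u_n\in\mathcal S$. Conversely, any $\gamma_n\in(-1,1)$ and any $u_n\in\mathcal S$ give a function $u_{n-1}\in\mathcal S$. Iteration yields the continued fraction

$$
u_0=v\Big(\gamma_1\oplus v\big(\gamma_2\oplus\cdots\oplus v(\gamma_{N-1}\oplus u_{N-1})\cdots\big)\Big). \tag{3.3}
$$

Since $\gamma\oplus u=\gamma+(1-\gamma^2)(u-\gamma u^2+\cdots)$, the coefficient of $v^n$ in $u_0$ is $\gamma_n\prod_{k<n}(1-\gamma_k^2)$ plus a polynomial in the preceding $\gamma_k$. So the first $N$ cosmographic parameters are equivalent to $H_0,\gamma_1,\dots,\gamma_{N-1}$. We have proved the following.

**Result 1.** *A list of $N$ cosmographic parameters with $H_0>0$ occurs in the class in exactly two cases. In the first, all of $\gamma_1,\dots,\gamma_{N-1}$ lie in $(-1,1)$, and the compatible histories are given by (3.1) and (3.3) with arbitrary $u_{N-1}\in\mathcal S$. In the second, the algorithm stops at some $\gamma_n=\pm1$, $n<N$, and the remaining parameters are those of the terminated fraction. The history is then unique.*

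From (2.2),

$$
\gamma_1=\frac{q_0-\bar q}{\delta},\qquad
\gamma_2=\frac{j_0-q_0-2q_0^2}{2(q_{\max}-q_0)(q_0-q_{\min})}. \tag{3.4}
$$

In the standard class $\gamma_1$ is the DP itself, and $\gamma_3$ is found from

$$
(1-q_0^2)\left[(1-\gamma_2^2)\gamma_3-q_0\gamma_2^2\right]
=q_0^3-\left(q_0+\tfrac12\right)(j_0-q_0)-\frac{s_0+q_0j_0}{6}. \tag{3.5}
$$

For example, the exact range of $(q_0,j_0)$ in the standard class is

$$
|q_0|\le1,\qquad 4q_0^2+q_0-2\le j_0\le q_0+2. \tag{3.6}
$$

## 3.2 Optimal bounds on the deceleration parameter

Let $H_N^\pm$ be the two histories obtained by putting $u_{N-1}=\pm v$ in (3.3). They are elementary functions of $z$ and of the first $N$ parameters. Denote their DPs, distances and lookback times by $q_N^\pm$, $\chi_N^\pm$ and $T_N^\pm$. If the algorithm has stopped, both signs refer to the unique history.

**Result 2.** *Every history in the class with the given $N$ parameters satisfies, for all $z>0$,*

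$$
\begin{aligned}
q_N^-&\le q\le q_N^+, &\qquad H_N^-&\le H\le H_N^+,\\
\chi_N^+&\le\chi\le\chi_N^-, & T_N^+&\le T\le T_N^-.
\end{aligned} \tag{3.7}
$$

*For $-1<z<0$, each quantity again lies between its values in these two histories. Every value in each interval is attained.*

Only the first case of Result 1 needs proof. We begin by finding the functions $\eta^\pm$ which represent the two histories in (2.8).

Composition with a disc automorphism preserves the degree of a finite Blaschke product, and multiplication by $v$ raises it by one. Thus $u_0^\pm$ is a real Blaschke product of degree $N$, with $u_0^\pm(1)=\pm1$. On the upper unit semicircle $u_0^\pm=e^{i\varphi}$, where $\varphi$ increases strictly by $N\pi$. There $P=i\cot(\varphi/2)$, so $\eta^\pm=\operatorname{sgn}\sin\varphi$. Consequently

$$
\eta^\pm(\kappa)=\pm\operatorname{sgn}\omega_\pm(\kappa),\qquad
\omega_\pm(\kappa)=\prod_{i=1}^{N-1}(\kappa-\kappa_i^\pm), \tag{3.8}
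$$

with distinct points $\kappa_i^\pm\in(-1,1)$.

Let $\eta$ represent any other compatible history. Since $|\eta|\le1$,

$$
\pm(\eta^\pm-\eta)\,\omega_\pm\ge0. \tag{3.9}
$$

The coefficients of $v,\dots,v^{N-1}$ in (2.7) are the same for $\eta$ and $\eta^\pm$. So $\eta^\pm-\eta$ is orthogonal to all polynomials of degree at most $N-2$.

Let $p_\pm$ be the polynomial of degree at most $N-2$ which interpolates $L^2(x,\cdot)$ at the points $\kappa_i^\pm$, with $p_\pm=0$ for $N=1$. From (2.6),

$$
\partial_\kappa^{N-1}L^2=N!\,(\sinh2\delta x)^{N-1}L^{N+1}.
$$

As $L>0$, the Lagrange remainder formula shows that $L^2-p_\pm$ has the sign of $x^{N-1}\omega_\pm$. Using (2.8), the orthogonality and (3.9), we obtain

$$
\pm x^{N-1}(q_N^\pm-q)
=\pm\frac\delta2\,x^{N-1}\int_{-1}^1(L^2-p_\pm)(\eta^\pm-\eta)\,d\kappa\ \ge0. \tag{3.10}
$$

This proves the bounds on the DP for both signs of $x$. Integration of $d\ln H/dx=1+q$, and then of (2.1), gives the other bounds. Finally, the choices $u_{N-1}=\epsilon v$, $-1\le\epsilon\le1$, join the two extremal histories continuously and fill every interval. The proof is complete.

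Since the intervals are exact ranges, they are nested as $N$ grows. For given $K$, they bound $d_L$ wherever $d_L$ increases with $\chi$, which is always the case for $K\le0$.

## 3.3 Exact accuracy of cosmography

Let us define the estimate

$$
\frac1{\widehat H_N}=\frac12\left(\frac1{H_N^+}+\frac1{H_N^-}\right), \tag{3.11}
$$

and compute $\widehat\chi_N$ and $\widehat T_N$ from it by (2.1).

**Result 3.** *For every history in the class, every $N\ge1$ and every $z>-1$,*

$$
\left|\frac{\widehat H_N}{H}-1\right|\le|v|^N,\qquad
|\chi-\widehat\chi_N|\le|v|^N|\widehat\chi_N|,\qquad
|T-\widehat T_N|\le|v|^N|\widehat T_N|. \tag{3.12}
$$

*Any rule which predicts $H(z)$ from the first $N$ cosmographic parameters has relative error at least $|v|^N$ on some history in the class.*

To prove this, fix a real $v$ and pass to the rapidities $\phi_n=\operatorname{artanh}u_n$. By (3.1), $\ln H=\ln H_0+(1+\bar q)x+\phi_0$. The step (3.2) becomes

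$$
\phi_{n-1}=g(\phi_n+\operatorname{artanh}\gamma_n),\qquad g(\phi)=\operatorname{artanh}(v\tanh\phi), \tag{3.13}
$$

where

$$
g'(\phi)=\frac{v}{1+(1-v^2)\sinh^2\phi}. \tag{3.14}
$$

The function $|g'|$ is even and decreases with $|\phi|$. Among intervals of a given length, the one centred at zero therefore has the longest image under $g$. A shift does not change lengths. Hence one step sends an interval of length at most $2\operatorname{artanh}r$ to one of length at most $2\operatorname{artanh}(|v|r)$.

The initial interval $|u_{N-1}|\le|v|$ has $r=|v|$. After $N-1$ steps,

$$
\left|\ln\frac{H_N^+}{H_N^-}\right|\le2\operatorname{artanh}|v|^N,
\qquad\text{that is,}\qquad
\frac{|H_N^+-H_N^-|}{H_N^++H_N^-}\le|v|^N. \tag{3.15}
$$

Together with Result 2, this gives $|H^{-1}-\widehat H_N^{-1}|\le|v|^N\widehat H_N^{-1}$, which is the first inequality of (3.12). The other two follow by integration, since $|v|$ increases with $|x|$.

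For the lower bound, take the two histories $u_0=\pm v^N$ with the same $H_0$. They share their first $N$ parameters, so any rule makes the same prediction for both. By (3.1), their Hubble parameters are in the ratio $(1+v^N):(1-v^N)$. No number approximates both with relative error below $|v|^N$. This completes the proof.

The formula is also stable under errors in the $\gamma_n$. Since $|g'|\le|v|$, two lists with all $|\gamma_n|<1$ give

$$
|\Delta\ln H_N^\pm|\le|\Delta\ln H_0|+\sum_{n=1}^{N-1}|v|^n\,|\Delta\operatorname{artanh}\gamma_n|. \tag{3.16}
$$

For $z>0$, both bounds increase with $H_0$ and with each $\gamma_n$. If these numbers are known only within intervals, the exact range of $H(z)$ is obtained by inserting all lower ends in $H_N^-$ and all upper ends in $H_N^+$.

For convergence alone, the class need not be known in advance. At order $N\ge2$, use $\bar q=0$ and $\delta_N=\sqrt{\ln N}$. A history whose DP is bounded and holomorphic in some strip satisfies (2.11) for all large $N$. Since $\tanh t\le1-e^{-2t}$ for $t\ge0$, Result 3 then gives

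$$
\left|\frac{\widehat H_N}{H}-1\right|\le\exp\left(-Ne^{-2|x|\sqrt{\ln N}}\right)\longrightarrow0. \tag{3.17}
$$

*Thus one fixed procedure recovers every such history from its cosmographic parameters, uniformly on each compact interval of $-1<z<\infty$.*

## 3.4 Limiting cases and an example

Let us check the lowest orders in the standard class. For $N=1$ we find $H_0\le H\le H_0(1+z)^2$ at $z>0$. This is the flat bound of [12] for $-1\le w\le1/3$.

For $N=2$, that is, for Sandage's two numbers, (3.7) reads

$$
\frac{q_0-\tanh2x}{1-q_0\tanh2x}\le q\le\frac{q_0+\tanh2x}{1+q_0\tanh2x}, \tag{3.18}
$$

$$
\frac{2}{1-q_0+(1+q_0)(1+z)^{-4}}\le\frac{H^2}{H_0^2}\le\frac{1-q_0+(1+q_0)(1+z)^4}{2}. \tag{3.19}
$$

The upper history contains radiation and a cosmological constant. The lower one contains a single axion-like fluid. At $q_0=-1$ both reduce to de Sitter space, and at $q_0=1$ both reduce to the radiation Universe.

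As an illustration, take $q_0=-0.55$, $j_0=1$ and $s_0=-0.35$, the values for flat $\Lambda$CDM with $\Omega_m=0.3$. Then $\gamma_2=21/31$ and $\gamma_3\approx-0.3045$. At $z=1$ we have $v=3/5$, and substitution in (3.3) gives:

| Known parameters | Exact range of $H/H_0$ (rounded) | Relative half-width | $v^N$ |
|---|---|---|---|
| $H_0$ | 1 to 4 | 0.60 | 0.60 |
| $H_0,q_0$ | 1.13 to 2.09 | 0.30 | 0.36 |
| $H_0,q_0,j_0$ | 1.47 to 1.99 | 0.15 | 0.22 |
| $H_0,q_0,j_0,s_0$ | 1.56 to 1.87 | 0.09 | 0.13 |

The $\Lambda$CDM value is $\sqrt{3.1}\approx1.76$. A narrower prediction from the same parameters must exclude some flat Universes with positive density and $-1\le w\le1/3$.

Letting $z\to\infty$ in (3.7) gives the sharp age bound $t_0\ge T_N^+(\infty)$. In the first case of Result 1 there is no finite upper bound on the age in the standard class. Indeed, $1+u_0^-$ has a simple zero at $v=1$, so $H_N^-$ tends to a constant in the past.

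## 3.5 Measurements at several redshifts

Suppose that $H$ is known at $N$ distinct points $x_1,\dots,x_N$. Put $v_n=\tanh\delta(x-x_n)$, which is an automorphism of the $v$-disc vanishing at $x_n$. Following Nevanlinna, define

$$
u_0=\frac{P-P(x_1)}{P+P(x_1)},\qquad
\gamma_n=\left.\frac{u_{n-1}}{v_n}\right|_{x=x_{n+1}},\qquad
u_{n-1}=v_n(\gamma_n\oplus u_n). \tag{3.20}
$$

The data determine $\gamma_1,\dots,\gamma_{N-1}$. Unless the algorithm stops, $u_{N-1}$ is an arbitrary real self-map of the disc vanishing at $x_N$, so $|u_{N-1}|\le|v_N|$. Define $H_N^\pm$ by $u_{N-1}=\pm v_N$, and $\widehat H_N$ by (3.11).

Each step (3.13), now with $v_n$ in place of $v$, is monotone and shortens intervals as before. Therefore

$$
\left|\frac{\widehat H_N}{H}-1\right|\le\prod_{n=1}^N|\tanh\delta(x-x_n)|. \tag{3.21}
$$

The pair $u_0=\pm v_1\cdots v_N$ shows that this is again the exact worst-case error.

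At the Chebyshev nodes of $0\le x\le X$, the inequality $|\tanh t|\le|t|$ bounds (3.21) by $2(\delta X/4)^N$ on that interval. In the standard class, five exact values of $H$ thus determine $H$, $\chi$ and $T$ to better than $0.32\%$ throughout $0\le z\le2$.

# Chapter 4. Distance–Velocity Relations

## 4.1 The series in $z$ and $y$

The variable $y=1-a$ was introduced to extend the convergence of the Hubble series to the whole past [5], and it is used for this purpose in [2]. An elementary calculation shows its limitation. In flat $\Lambda$CDM,

$$
H_0\frac{d\chi}{dy}=\frac1{\sqrt{\Omega_ma+\Omega_\Lambda a^4}}. \tag{4.1}
$$

The branch points are $a=0$, $-\beta$ and $\beta e^{\pm i\pi/3}$, where $\beta=(\Omega_m/\Omega_\Lambda)^{1/3}$. For $0<\Omega_m<1/2$, the radius of convergence in $y$ is therefore $\sqrt{1-\beta+\beta^2}<1$.

At $\Omega_m=0.3$ this radius is about $0.9025$, and the $y$-series diverges for $z>9.26$. The same complex branch points make the $z$-series diverge for $z>1.20$.

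## 4.2 Distances in terms of the Doppler velocity

**Result 4.** *For every history in $\mathcal K[q_{\min},q_{\max}]$, the Taylor series in $v$ of $q$, $H$, $T$, $\chi$ and $d_L$ converge for all $-1<z<\infty$. In the standard class, $H_0\chi=\sum_{n\ge1}c_nv^n$ with*

$$
|c_n|\le\frac{\lceil n/2\rceil}{n},\qquad
\left|H_0\chi-\sum_{n=1}^Nc_nv^n\right|\le\frac23\,\frac{|v|^{N+1}}{1-|v|}\quad(N\ge1). \tag{4.2}
$$

Both $x=\delta^{-1}\operatorname{artanh}v$ and $\ln P$ are holomorphic in the unit disc. So are all the quantities in (2.1). Since $\sin(\sqrt K\chi)/\sqrt K$ is entire in $\chi$, the first assertion follows.

In the standard class,

$$
H_0\frac{d\chi}{dv}=\frac{P^{-1/2}}{1-v^2},\qquad P^{-1/2}=\sum_{k\ge0}b_kv^k,\quad b_0=1. \tag{4.3}
$$

The function $P^{-1/2}$ takes values in the convex sector $|\arg|<\pi/4$. Fix $k\ge1$ and average it over rotations of $v$ by the $k$-th roots of unity. The result is $G(v^k)$, where $G(t)=1+b_kt+\cdots$ takes values in the same sector.

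Then $(G^2-1)/(G^2+1)=b_kt+\cdots$ maps the disc into itself, and the Schwarz lemma gives $|b_k|\le1$. By (4.3), $nc_n=b_{n-1}+b_{n-3}+\cdots$ is a sum of $\lceil n/2\rceil$ terms. This proves the coefficient bound. In particular $|c_n|\le2/3$ for $n\ge2$, and summing the geometric series gives the remainder.

Substituting $x=\operatorname{artanh}v$ in (2.2) and integrating (4.3), we find for a flat Universe

$$
\begin{aligned}
d_L=\frac{1+z}{H_0}\Big[&v-\frac{q_0}{2}v^2+\frac{2+q_0+3q_0^2-j_0}{6}v^3\\
&+\frac{s_0+3j_0+10q_0j_0-9q_0-9q_0^2-15q_0^3}{24}v^4+\cdots\Big].
\end{aligned} \tag{4.4}
$$

Each order needs the same parameters as the corresponding order of the series in [2].

Two exact solutions provide a check. For de Sitter space, $(q_0,j_0,s_0)=(-1,1,1)$. The bracket becomes $v+\frac12v^2+\frac12v^3+\frac38v^4+\cdots$, which is the expansion of $z$. For the Einstein–de Sitter model, $(q_0,j_0,s_0)=(\frac12,1,-\frac72)$. The bracket becomes $v-\frac14v^2+\frac38v^3-\frac{11}{64}v^4+\cdots$, which is the expansion of $2[1-(1+z)^{-1/2}]$.

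## 4.3 The optimal redshift variable

It remains to ask whether another variable would be better. Let $\psi(x)$ be real-analytic on an interval containing zero, with $\psi(0)=0$ and $\psi'>0$. If the distance series in $\psi$ has radius of convergence at least $R$ for every model, its guaranteed convergence factor per order is $|\psi|/R$.

**Result 5.** *Suppose that the series of $\chi$ in $\psi$ has radius of convergence at least $R$ for all the two-fluid histories*

$$
\dot a^2=e^{2q_{\min}x}+B\,e^{2q_{\max}x},\qquad B\ge0. \tag{4.5}
$$

*Then $|\psi(x)|/R\ge|v(x)|$ throughout the interval. Equality at one point $x\ne0$ forces $\psi=Rv$ identically.*

The histories (4.5) belong to the class by (C). Denote their distances by $\chi_B$, and put $\zeta=e^{4\delta x}$. Near $\psi=0$,

$$
\left(\frac{d\chi_0/d\psi}{d\chi_B/d\psi}\right)^2=1+B\zeta. \tag{4.6}
$$

The case $B=1$ continues $\zeta$ meromorphically to $|\psi|<R$. For every $B>0$, the function $1+B\zeta$ is then the square of a meromorphic function in this disc.

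Suppose that $\zeta$ has a pole there or takes a value in $(-\infty,0]$. By the open mapping theorem, it takes all values in some interval of negative numbers. Its critical values are countable, so one of these numbers, $-1/B$, is taken with nonzero derivative. Then $1+B\zeta$ has a simple zero, which is impossible for a square.

Hence $\zeta$ maps the disc into the cut plane. The function $v=(\sqrt\zeta-1)/(\sqrt\zeta+1)$ therefore maps $|\psi|<R$ into the unit disc and vanishes at zero. By analytic continuation it agrees with $\tanh\delta x$ at the real points under consideration. The Schwarz lemma gives $|v|\le|\psi|/R$, and equality at a nonzero point forces $v=\psi/R$, because both increase with $x$. Where $|\psi|\ge R$, the strict inequality follows from $|v|<1$. This proves Result 5.

For the standard class, the Doppler velocity is thus the unique optimal expansion variable, up to a constant factor.
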